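# $\theta$-abelian pro-$p$ groups without Lie theory

Claude

*Autonomous unpublished manuscript*

## Introduction

Much of what is known about absolute Galois groups comes from the cohomology of their maximal pro-$p$ quotients. Let $K$ be a field containing a primitive $p$-th root of unity, and also $\sqrt{-1}$ if $p=2$. The Rost–Voevodsky theorem [Vo11] and Kummer theory show that its maximal pro-$p$ Galois group $G_K(p)$, with the cyclotomic character, has the following two properties.

A pro-$p$ group $G$ is **Bloch–Kato** if the algebra $H^\bullet(C)=H^\bullet(C,\mathbb F_p)$ is quadratic for every closed subgroup $C$. An **orientation** is a continuous homomorphism $\theta\colon G\to\mathbb Z_p^\times$, and $\mathbb Z_p(1)$ denotes $\mathbb Z_p$ with $G$ acting through $\theta$. The orientation is **cyclotomic** if $G$ is Bloch–Kato and $H^2(C,\mathbb Z_p(1))$ is torsion-free for every closed subgroup $C$.

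Put $q=p$ for $p$ odd, and $q=4$ for $p=2$. If $\theta$ is cyclotomic with values in $1+q\mathbb Z_p$, as it is for $G_K(p)$, the cup product gives an epimorphism

$$\Lambda^\bullet H^1(G)\longrightarrow H^\bullet(G).\tag{$*$}$$

In his thesis [Qu], Quadrelli showed that, for finitely generated $G$, this map is bijective exactly when $G$ is **$\theta$-abelian**. This means that $ghg^{-1}=h^{\theta(g)}$ for all $g\in G$ and $h\in\ker\theta$. We give short, elementary proofs of both forms of his result. The first is the one stated in the Introduction of [Qu].

**Theorem 1.** *Let $G\ne1$ be a finitely generated pro-$p$ group with a cyclotomic orientation $\theta\colon G\to1+q\mathbb Z_p$. Write $d(G)=d+1$ for its minimal number of generators, and $\operatorname{im}\theta=1+p^k\mathbb Z_p$, where $k\in\mathbb N\cup\{\infty\}$ and $p^\infty=0$. The following are equivalent:*

1. *the map $(*)$ is an isomorphism;*
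2. *$\operatorname{cd}(G)=d(G)$;*
3. *$G$ has the presentation*
$$\langle\sigma,\tau_1,\dots,\tau_d\mid\sigma\tau_i\sigma^{-1}=\tau_i^{1+p^k},\ \tau_i\tau_j=\tau_j\tau_i\rangle .$$

*In this case $G$ is $\theta$-abelian. If $G=G_K(p)$ with $K$ as above, these conditions hold if and only if $K$ is $p$-rigid. Equivalently, $K$ has a $p$-Henselian valuation of residue characteristic different from $p$ whose value group $\Gamma$ satisfies $\dim\Gamma/p\Gamma\ge d$.*

The second form, from [Qu, §§3.1–3.2], does not start from an orientation. It contains the Tits alternative for Bloch–Kato groups.

**Theorem 2.** *Let $G$ be a Bloch–Kato pro-$p$ group. If $p=2$, assume that $\chi\cup\chi=0$ for all closed subgroups $C$ and all $\chi\in H^1(C)$; this holds if $G$ has a cyclotomic orientation with values in $1+4\mathbb Z_2$. The following are equivalent:*

- *(i) every finitely generated closed subgroup of $G$ is powerful;*
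- *(ii) $G$ has no closed non-abelian free pro-$p$ subgroup;*
- *(iii) $G$ is $\theta$-abelian for some orientation $\theta$.*

*They imply (vi) below. If $G$ is finitely generated, they are equivalent to each of the following:*

- *(iv) $G$ is powerful;*
- *(v) $G$ is $p$-adic analytic;*
- *(vi) the map $(*)$ is an isomorphism;*
- *(vii) $\operatorname{cd}(G)=d(G)$;*
- *(viii) $d(U)=d(G)$ for every open subgroup $U$.*

The proof in [Qu], which builds on [Qu14] and [CMQ], passes through the theory of powerful groups. It uses the Symonds–Weigel criterion [SW00], the finiteness of the rank, and the Lie algebra of a uniform group. It then needs a case analysis in dimension three, an induction on the dimension, and a limit argument. Klopsch and Snopce classified the same finitely generated groups by Lie methods [KS11], and again by combining a theorem of Lubotzky and Mann with Iwasawa's classification of modular $p$-groups [KS14].

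When an orientation is given, Quadrelli later found a shorter route [Qu19, Prop. 4.3]. It combines the five-term exact sequence with the structure theorem for Kummerian pairs [EQ19] and Lazard's computation of the cohomology of uniform groups.

Our proof of Theorem 1 keeps that use of the five-term sequence. An explicit homomorphism replaces the structure theorem, and a count of relations replaces Lazard's theorem.

The main new point is the proof of Theorem 2, where the orientation has to be constructed. One count of generators controls both the open subgroups and the two-generated subgroups. A conjugation argument then shows that $G$ is metabelian, and $\theta$ appears as the action of $G$ on a maximal abelian subgroup. This construction needs neither Lie algebras nor finite generation.

The group-theoretic proofs use only the textbook results in Fact 1.1. For fields we also quote the norm residue theorem. For the reformulation in terms of valuations we quote, as [Qu] does, a theorem of Engler, Koenigsmann and Nogueira; nothing else depends on it.

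The paper is organized as follows.

1. Section 1 fixes the conventions and collects the background.
2. Section 2 studies the cup product and proves the equivalence of (1), (2) and (3).
3. Section 3 studies two-generated subgroups and proves Theorem 2.
4. Section 4 proves the statements about fields.

## 1. Preliminaries

### 1.1. Pro-$p$ groups

Subgroups are closed, generators are topological, and homomorphisms and cochains are continuous. We write $[x,y]=xyx^{-1}y^{-1}$ and $\Phi(G)=G^p[G,G]$. The group $G$ is **powerful** if $[G,G]\subseteq G^q$. Exterior algebras are defined by the relations $\chi\wedge\chi=0$. The multiplicative group $1+q\mathbb Z_p$ is isomorphic to $\mathbb Z_p$.

**Fact 1.1.** *Let $G$ be a pro-$p$ group.*

- *(a) If $G$ is finitely generated, then $\dim H^1(G)=d(G)$, and $\dim H^2(G)$ is the least number of relations in a presentation on $d(G)$ generators.*
- *(b) One has $\operatorname{cd}(G)\le n$ if and only if $H^{n+1}(G)=0$. The group $G$ is free if and only if $H^2(G)=0$.*
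- *(c) If $\operatorname{cd}(G)$ is finite, then $\operatorname{cd}(U)=\operatorname{cd}(G)$ for every open subgroup $U$.*
- *(d) If $G$ is free and non-abelian, then it is not metabelian, and $d(C)$ is unbounded as $C$ ranges over its subgroups.*
- *(e) If $G$ is $p$-adic analytic, then $d(C)$ is bounded as $C$ ranges over its subgroups.*

For (a)–(d) see [NSW, Ch. III, §§3, 5, 9]. For (e), which is needed only for condition (v), see [DdSMS, Cor. 8.33].

### 1.2. Cyclotomic orientations

**Definition.** A Bloch–Kato group is **admissible** if $\chi\cup\chi=0$ for every subgroup $C$ and every $\chi\in H^1(C)$.

For $p$ odd this is automatic. For $p=2$, the class $\chi\cup\chi$ is the obstruction to lifting $\chi$ to a homomorphism $C\to\mathbb Z/4$.

Subgroups of admissible groups are admissible. For an admissible group, $(*)$ is defined and surjective, and its kernel is generated in degree two. Such a group is torsion-free, because a group $C$ of order $p$ has $\Lambda^2H^1(C)=0\neq H^2(C)$.

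**Lemma 1.2.** *Let $\theta\colon G\to1+q\mathbb Z_p$ be cyclotomic. Then each $\chi\in H^1(G)$ is the reduction modulo $p$ of a cocycle $f\colon G\to\mathbb Z_p(1)$, and $G$ is admissible.*

*Proof.* The connecting map $H^1(G)\to H^2(G,\mathbb Z_p(1))$ vanishes because its target is torsion-free. This gives $f$. If $p=2$, then $f$ modulo $4$ is a homomorphism lifting $\chi$, so $\chi\cup\chi=0$. The same argument applies to every subgroup. ∎

**Remark 1.3.** Theorem 1 makes three points in the wording of [Qu] precise.

- For $p=2$, the thesis writes $\operatorname{im}\theta\simeq\mathbb Z_2$ and identifies this with $\operatorname{im}\theta\subseteq1+4\mathbb Z_2$ (cf. [Qu, §2.4.1]). The inclusion is the condition needed. Indeed, $G_{\mathbb Q_3}(2)$ satisfies (2), but its cyclotomic image $\langle3\rangle\simeq\mathbb Z_2$ is not of the form $1+2^k\mathbb Z_2$.
- We allow $d=0$, so that $G=\mathbb Z_p$ is covered.
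- A valuation "of rank $d$" is understood as in Theorem 1. The rank must be measured by $\Gamma/p\Gamma$, since a divisible value group contributes no tame inertia.

## 2. The cup product and $\theta$-abelian groups

### 2.1. The exterior algebra

Lemma 2.1 and Proposition 2.2(a) are due to Quadrelli (cf. [Qu, §3.1]); we include their short proofs. Proposition 2.2(b) is a direct proof of one half of the Symonds–Weigel criterion.

**Lemma 2.1.** *If $G$ is admissible and finitely generated, then $\operatorname{cd}(G)\le d(G)$. Equality holds if and only if $(*)$ is an isomorphism.*

*Proof.* Let $n=d(G)$. As $(*)$ is onto, $H^{n+1}(G)=0$. Every non-zero ideal of $\Lambda^\bullet H^1(G)$ contains the top power $\Lambda^nH^1(G)$. Hence $(*)$ is injective exactly when $H^n(G)\neq0$. ∎

**Proposition 2.2.** *Let $G$ be admissible, and suppose that $(*)$ is not an isomorphism. Then*

- *(a) $G$ contains a free pro-$p$ group of rank two;*
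- *(b) $G$ is not powerful.*

*Proof.* There is a relation $\sum_{i<j}a_{ij}\,\chi_i\cup\chi_j=0$ in which $\chi_1,\dots,\chi_n$ are linearly independent and $a_{12}=1$. Choose $x_1,x_2\in G$ with $\chi_i(x_j)=\delta_{ij}$.

(a) Let $S=\langle x_1,x_2\rangle$. The restrictions of $\chi_1,\chi_2$ form a basis of $H^1(S)$, and the other $\chi_i$ vanish on $S$. The relation shows that $\chi_1\cup\chi_2$ vanishes on $S$. Thus $H^2(S)=0$, and $S$ is free.

(b) Put $B(g,h)=\sum_{i<j}a_{ij}\chi_i(g)\chi_j(h)$. The relation provides a cochain $c\colon G\to\mathbb F_p$ with
$$c(gh)=c(g)+c(h)+B(g,h).$$
Then $c$ is a homomorphism on $\Phi(G)$, and $c(g^q)=qc(g)+\binom q2B(g,g)=0$. So $c$ vanishes on $G^q$. But $x_1x_2=[x_1,x_2]x_2x_1$ gives
$$c([x_1,x_2])=B(x_1,x_2)-B(x_2,x_1)=1.$$
Hence $[x_1,x_2]\notin G^q$. ∎

### 2.2. Proof of Theorem 1 for groups

The group $G$ is admissible by Lemma 1.2, so (1) and (2) are equivalent by Lemma 2.1. Put $u=1+p^k$. The presentation in (3) defines the group
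$$P=\mathbb Z_p^d\rtimes\mathbb Z_p,\qquad(v,n)(v',n')=(v+u^nv',\,n+n').$$
It is metabelian, so (3) implies (1) by Proposition 2.2(a).

Assume (1). There is an epimorphism $e\colon G\to\mathbb Z_p$ with $\theta(g)=u^{e(g)}$. If $\theta$ is non-trivial, this formula defines $e$. Otherwise, take a lift of any non-zero element of $H^1(G)$, as in Lemma 1.2.

Complete $e$ modulo $p$ to a basis of $H^1(G)$ by elements $\chi_1,\dots,\chi_d$, and lift these to cocycles $f_1,\dots,f_d\colon G\to\mathbb Z_p(1)$. The cocycle identity says that
$$\varphi=(f_1,\dots,f_d,e)\colon G\longrightarrow P$$
is a homomorphism. The coordinates modulo $p$ form a basis of $H^1(P)$, so $\varphi$ induces a bijection on $H^1$. In particular, $\varphi$ is onto.

By (1), the map $H^2(P)\to H^2(G)$ is onto and its target has dimension $\binom{d+1}2$. The presentation of $P$ has only $d+\binom d2=\binom{d+1}2$ relations. By Fact 1.1(a), the map is therefore injective.

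Let $N=\ker\varphi$. The five-term exact sequence
$$0\to H^1(P)\to H^1(G)\to H^1(N)^G\to H^2(P)\to H^2(G)$$
gives $H^1(N)^G=0$. Since $G$ is pro-$p$, this forces $H^1(N)=0$, that is, $N=1$. This proves (3). Under $\varphi$ the orientation becomes $(v,n)\mapsto u^n$, so $G$ is $\theta$-abelian. ∎

## 3. Two-generated subgroups and $\theta$-abelian groups

### 3.1. Counting generators

**Lemma 3.1.** *Let $G$ be a finitely generated pro-$p$ group such that $\chi\cup\psi\ne0$ whenever $\chi,\psi\in H^1(G)$ are linearly independent. Suppose that $G=N\langle x\rangle$, where $N$ is a proper normal subgroup. Then*
$$d(N)\le d(G)-1+d(N\cap\langle x\rangle).$$

*Proof.* The subgroup $N_0=\Phi(N)(N\cap\langle x\rangle)$ is normalized by $N$ and by $x$. We have $G/N_0=M\rtimes X$, where $M=N/N_0$ is elementary abelian and $X\neq1$ is the image of $\langle x\rangle$. Write $M$ additively, and let $T$ be its endomorphism $x-1$.

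Suppose that $TM\ne0$. As $X$ is pro-$p$, we have $T^2M\ne TM$. Choose a continuous linear form $\lambda\colon M\to\mathbb F_p$ that vanishes on $T^2M$ but not on $TM$. For $g\in G$ with image $(m,x^n)$, put
$$\chi(g)=n\bmod p,\qquad\psi(g)=\lambda(Tm),\qquad c(g)=\lambda(m).$$
The element $x^n$ acts on $M/T^2M$ as $1+nT$. It follows that $\chi$ and $\psi$ are linearly independent homomorphisms and that
$$c(gh)=c(g)+c(h)+\chi(g)\psi(h).$$
Thus $\chi\cup\psi=0$, contrary to the hypothesis.

Hence $TM=0$ and $G/N_0=M\times X$, so $d(M)\le d(G)-1$. Finally, $d(N)\le d(M)+d(N\cap\langle x\rangle)$ by the definition of $N_0$. ∎

The functions $\chi,\psi,c$ are the entries of a homomorphism onto the Heisenberg group over $\mathbb F_p$. The use of this group to detect non-rigid fields goes back to Ware [Wr92]. For a field-theoretic counterpart of the case of index $p$, cf. [CMQ, §3.3].

We apply the lemma twice, with $G/N\simeq\mathbb Z/p$ and with $G/N\simeq\mathbb Z_p$.

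**Corollary 3.2.** *Let $G$ be admissible and finitely generated, with $\operatorname{cd}(G)=d(G)$. Then $d(U)=d(G)$ for every open subgroup $U$.*

*Proof.* If $U$ has index $p$, then Fact 1.1(c) and Lemmas 2.1 and 3.1 give
$$d(G)=\operatorname{cd}(G)=\operatorname{cd}(U)\le d(U)\le d(G).$$
So $d(U)=d(G)$, and $U$ again satisfies the hypothesis. Every open subgroup is reached by finitely many steps of index $p$. ∎

Let $\mathrm{Aff}$ be the pro-$p$ group of affine maps $z\mapsto az+b$ with $a\in1+q\mathbb Z_p$ and $b\in\mathbb Z_p$.

**Corollary 3.3.** *Let $G$ be admissible, with no non-abelian free subgroup. Then every non-abelian two-generated subgroup $S$ embeds in $\mathrm{Aff}$.*

*Proof.* By Proposition 2.2(a), $H^\bullet(S)$ is an exterior algebra on two generators. So $S$ has two generators and one relation, and therefore maps onto $\mathbb Z_p$. Write $S=N\rtimes\langle x\rangle$ with $\langle x\rangle\simeq\mathbb Z_p$.

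Lemma 3.1 gives $d(N)\le1$. Since $S$ is torsion-free and non-abelian, $N=\langle y\rangle\simeq\mathbb Z_p$ and $xyx^{-1}=y^u$ with $1\ne u\in1+p\mathbb Z_p$.

If $p=2$, the character $y^bx^n\mapsto b\bmod2$ lifts to a homomorphism $f\colon S\to\mathbb Z/4$. Then $f(y)=uf(y)$ with $f(y)$ odd, so $u\equiv1\pmod4$.

Thus $u\in1+q\mathbb Z_p$ for all $p$. Sending $y^bx^n$ to $z\mapsto u^nz+b$ gives the embedding. ∎

### 3.2. Construction of the orientation

**Theorem 3.4.** *Let $G$ be a torsion-free pro-$p$ group in which every non-abelian two-generated subgroup embeds in $\mathrm{Aff}$. Then $G$ is $\theta$-abelian for some $\theta\colon G\to1+q\mathbb Z_p$.*

*Proof.* We may assume $G\ne1$. For each non-abelian two-generated subgroup $S$, fix an embedding in $\mathrm{Aff}$. Write $a(s)$ for the linear coefficient of $s\in S$, and call $s$ a *translation of $S$* if $a(s)=1$. We use three facts.

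- (A) The translations of $S$ form a procyclic group containing $[S,S]$.
- (B) If $y$ is a translation of $S$, then $sys^{-1}=y^{a(s)}$ for all $s\in S$.
- (C) If $s\in S$ and some power $s^n$, with $0\ne n\in\mathbb Z_p$, commutes with a non-trivial translation, then $s$ is a translation.

The first two are immediate in $\mathrm{Aff}$. The third follows from (B), because $a(s)^n=1$ forces $a(s)=1$.

*Step 1: if $g$ normalizes an abelian subgroup $B$, then it acts on $B$ by a scalar in $1+q\mathbb Z_p$.*

Let $b\in B$, and suppose that $[g,b]\ne1$. This commutator is a translation of $\langle g,b\rangle$. It lies in $B$, so it commutes with $b$. By (C), $b$ is a translation, and by (B), $gbg^{-1}=b^{a(g)}$.

So every non-trivial element of the torsion-free $\mathbb Z_p$-module $B$ is an eigenvector of $g$, with eigenvalue in $1+q\mathbb Z_p$. The eigenvalues all agree, since a sum of two eigenvectors with different eigenvalues is not an eigenvector.

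*Step 2: every commutator $w$ generates a normal subgroup of $G$.*

Let $w=[g_1,g_2]\ne1$. Then $w$ is a translation of $\langle g_1,g_2\rangle$, while at least one of $g_1,g_2$ is not. By (B), there is $g\in G$ with
$$gwg^{-1}=w^v,\qquad 1\ne v\in1+q\mathbb Z_p .$$
Suppose that $h\in G$ does not normalize $\langle w\rangle$. Then $\langle w,h\rangle$ is non-abelian, and $w$ is not one of its translations. A non-trivial translation $y$ of this group therefore satisfies
$$wyw^{-1}=y^t,\qquad 1\neq t\in1+q\mathbb Z_p .$$
Put $y'=g^{-1}yg$ and $t'=t^v$. Then $t'\notin\{1,t\}$, and
$$wy'w^{-1}=g^{-1}w^vyw^{-v}g=(y')^{t'} .$$
Thus $w$ normalizes $B=\langle y,y'\rangle$ but does not act on it by a scalar. By Step 1, $B$ is non-abelian.

By (A), $[B,B]\simeq\mathbb Z_p$. This group is normalized by $w$, $y$ and $y'$, and its automorphism group is abelian. It is therefore centralized by
$$[w,y]=y^{t-1}\qquad\text{and}\qquad[w,y']=(y')^{t'-1}.$$
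By (C), both $y$ and $y'$ are translations of $B$. So $B$ is abelian, a contradiction.

*Step 3: the orientation.*

For each commutator $w$, the group $G$ acts on $\langle w\rangle$ through an abelian group. So $[G,G]$ centralizes every commutator, and is abelian.

Let $A$ be a maximal abelian subgroup containing $[G,G]$. It is closed, normal, non-trivial and equal to its own centralizer. By Step 1, each $g\in G$ acts on $A$ by a scalar $\theta(g)\in1+q\mathbb Z_p$. The map $\theta$ is a continuous homomorphism, since it describes the action on any non-trivial procyclic subgroup of $A$. Its kernel is the centralizer of $A$, which is $A$. Hence $G$ is $\theta$-abelian. ∎

When a cyclotomic orientation is already given, the scalar action on abelian normal subgroups is obtained from two-generated subgroups in [Qu, §4.3.3]. A maximal abelian subgroup containing $[G,G]$ is also used in [ST20, Lemma 5.3], for groups assumed to be metabelian.

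### 3.3. Proof of Theorem 2

The hypothesis says that $G$ is admissible. The assertion about cyclotomic orientations is Lemma 1.2.

*(i) implies (ii).* By Proposition 2.2(b), a powerful subgroup $S$ with $d(S)=2$ has $H^2(S)\neq0$, so it is not free.

*(iii) implies (ii).* A $\theta$-abelian group is metabelian.

*(ii) implies (iii), (i) and (vi).* By Corollary 3.3 and Theorem 3.4, $G$ is $\theta$-abelian for some $\theta\colon G\to1+q\mathbb Z_p$. For any subgroup $C$, the image $\theta(C)$ is procyclic, so $C=B\langle x\rangle$ with $B=C\cap\ker\theta$. Then $[C,C]=B^{\theta(x)-1}\subseteq C^q$, which proves (i). Condition (vi) follows from Proposition 2.2(a).

Now let $G$ be finitely generated. We have
$$\text{(i)}\Rightarrow\text{(iv)}\Rightarrow\text{(vi)}\Rightarrow\text{(vii)}\Rightarrow\text{(viii)}.$$
The first implication is trivial. The others are Proposition 2.2(b), Lemma 2.1 and Corollary 3.2, in that order.

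*(viii) implies (ii).* A subgroup $C$ is the inverse limit of the groups $CN/N$, with $N$ open and normal in $G$. Each $CN$ is open, so $d(C)\le d(G)$. Now apply Fact 1.1(d).

*(v) is equivalent to (ii).* By Fact 1.1(d) and (e), (v) implies (ii). Conversely, (ii) gives $G\simeq A\rtimes\operatorname{im}\theta$, with $\theta$ as above and $A=\ker\theta$. Since $A/A^p$ is a quotient of $G$, we have $A\simeq\mathbb Z_p^m$ for some finite $m$. So $G$ is either $\mathbb Z_p^m$ or an open subgroup of $\mathbb Z_p^m\rtimes\mathbb Z_p^\times$, and is $p$-adic analytic. ∎

## 4. Rigid fields and valuations

It remains to prove the last part of Theorem 1. Let $G=G_K(p)$, and write $(a)$ for the class of $a\in K^\times$ in $H^1(G)\simeq K^\times/K^{\times p}$. Our assumptions on $K$ give $(-1)=0$.

### 4.1. Rigidity

The field $K$ is **$p$-rigid** if, for every $a\in K^\times\smallsetminus K^{\times p}$, all non-zero norms from $K(\sqrt[p]a)$ lie in $\bigcup_na^nK^{\times p}$. The product $(a)\cup(b)$ vanishes exactly when $b$ is such a norm [Se79, Ch. XIV, §2]. So $K$ is $p$-rigid if and only if any two linearly independent classes have non-zero cup product. In particular, (1) implies that $K$ is $p$-rigid.

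By the norm residue theorem [Vo11], the kernel of $(*)$ is the ideal generated by the elements $(a)\wedge(1-a)$. Thus (1) is equivalent to
$$(a)\wedge(1-a)=0\quad\text{for all }a\in K\smallsetminus\{0,1\}.\tag{S}$$
Since $(a)\cup(1-a)=0$, in a $p$-rigid field these two classes are linearly dependent. So $p$-rigidity implies (S), and hence (1).

### 4.2. Valuations

We use the following standard facts (cf. [Ef06]). Let $v$ be a $p$-Henselian valuation of $K$, with maximal ideal $\mathfrak m$, value group $\Gamma$, and residue field $\kappa$ of characteristic different from $p$. Then $1+\mathfrak m\subseteq K^{\times p}$, which gives an exact sequence
$$1\to\kappa^\times/\kappa^{\times p}\to K^\times/K^{\times p}\to\Gamma/p\Gamma\to0.\tag{V}$$
Moreover, the composite of $v$ with a $p$-Henselian valuation of $\kappa$ is $p$-Henselian, and the dimensions of the value groups modulo $p$ add.

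**Fact 4.1** ([EK98] for $p$ odd, [EN94] for $p=2$). *Let $K$ contain a primitive $p$-th root of unity, and $\sqrt{-1}$ if $p=2$. Suppose that $G_K(p)$ is not procyclic and has a non-trivial abelian normal subgroup. Then $K$ has a $p$-Henselian valuation with residue characteristic different from $p$ and with $\Gamma\ne p\Gamma$.*

Suppose first that $v$ is as above and $\dim\Gamma/p\Gamma\ge d$. By (V), the classes of units span a space of dimension at most one. So $(a)\wedge(1-a)=0$ when $a$ and $1-a$ are both units. Otherwise one of $a$, $1-a$ and $(a-1)/a$ lies in $1+\mathfrak m$, and the same conclusion holds. This proves (S).

Conversely, assume (S), and argue by induction on $d$. For $d=0$, take the trivial valuation. For $d\ge1$, condition (3) shows that Fact 4.1 applies. It gives a valuation $v$ with $r=\dim\Gamma/p\Gamma\ge1$, and we are done if $r\ge d$.

If $r<d$, then (V) shows that $\kappa$ satisfies (S) and that $\dim\kappa^\times/\kappa^{\times p}=(d-r)+1$. The field $\kappa$ also contains the required roots of unity. By induction it has a valuation of the desired kind, with $d-r$ in place of $d$. Its composite with $v$ is the required valuation of $K$. This completes the proof of Theorem 1. ∎
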